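\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^d}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\Lip}{Lip}
\allowdisplaybreaks

\title[Non-existence for Kelvin--Voigt viscoelasticity]{Non-existence of weak solutions for Kelvin--Voigt viscoelasticity with a continuous stress}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Kelvin--Voigt system $u_{tt}=\dv DW(\nabla u)+\Delta u_t+f$ on the torus can fail to have a weak solution on any time interval, although the data are smooth, the stored energy $W$ is of class $C^{1,\alpha}$ for all $\alpha<1$, and $W(F)=|F|^2/2$ outside a ball. Thus the Lipschitz assumptions in the existence theory of Andrews, Pego and Friesecke--Dolzmann cannot be replaced by continuity, even under the Andrews--Ball condition. The threshold is exact: in every dimension, a modulus of continuity for $DW$ guarantees local existence if and only if it satisfies Osgood's condition. In dimensions $d\geq3$ the counterexample needs no body force, and its initial data are trigonometric polynomials.

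As a consequence, the strains obtained by smoothing such an energy are not compact on any time interval, even though the data are fixed and smooth.

\vspace{3mm}\noindent{\bf Keywords:} viscoelasticity; nonconvex stored energy; weak solutions; Peano's theorem; Osgood's condition
\end{abstract}

\maketitle

\section{Introduction}

The Kelvin--Voigt system
\begin{equation}\label{KV}
u_{tt}=\dv DW(\nabla u)+\Delta u_t+f,\qquad u(0)=u_0,\quad u_t(0)=u_1,
\end{equation}
describes a solid whose stress is the sum of an elastic part $DW(\nabla u)$ and a linear viscous part. With a nonconvex stored energy $W$, it is a standard model for phase transitions in solids and for the formation of microstructure, see e.g. \cite{AB,BHJPS,Pego}. The viscosity smooths the velocity but not the strain: jumps and oscillations of $\nabla u_0$ persist in time \cite{Pego,KLST}. The energy estimate therefore does not allow one to pass to the limit in $DW(\nabla u)$.

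In one dimension, the existence theory for locally Lipschitz non-monotone stresses was developed by Andrews \cite{Andrews}, Andrews and Ball \cite{AB} and Pego \cite{Pego}. In several dimensions, Rybka \cite{Rybka} treated globally Lipschitz stresses. Friesecke and Dolzmann \cite{FD} obtained global weak solutions for locally Lipschitz stresses of polynomial growth under the Andrews--Ball condition
\begin{equation}\label{AB}
(DW(F_1)-DW(F_2)):(F_1-F_2)\geq0\quad\text{for all large }|F_1|,|F_2|.
\end{equation}
Their proof shows that compactness of the initial strains is propagated. Emmrich and \v{S}i\v{s}ka \cite{ES} gave an abstract version, and Koumatos, Lattanzio, Spirito and Tzavaras \cite{KLST} proved propagation of $H^1$ regularity of the strain on the torus, with uniqueness results in two dimensions. Nonlinear viscous stresses were treated under Lipschitz hypotheses in \cite{Demoulini,Tvedt}. Without enough compactness, one works with Young measure solutions, see e.g. \cite{Demoulini,CR}.

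All these constructions of weak solutions use a Lipschitz or one-sided Lipschitz bound on the stress. The equation and its energy estimate only require $W\in C^1$, and every Galerkin approximation is then solvable by Peano's theorem. So it is natural to ask whether the Lipschitz bound is needed for existence, or only for uniqueness. To our knowledge this question has been open, even for $d=1$, smooth data and short times.

We show that continuity of the stress is not enough, and we determine how much continuity is needed (cf. Theorem \ref{main}). For every modulus that violates Osgood's condition and every $d\geq1$, there is an energy whose derivative has this modulus, which satisfies \eqref{AB}, and for which a body initially at rest has no motion under a suitable smooth force. For $d\geq3$ we also give an example without force. Non-existence holds among all distributional solutions with square integrable strain, with no energy inequality imposed.

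Peano's theorem is known to fail for ordinary differential equations in Banach spaces, by the work of Dieudonn\'e \cite{Dieudonne} and Godunov \cite{Godunov}, and Shkarin \cite{Shkarin} gave counterexamples with a prescribed non-Osgood modulus. In these examples the vector field on the Banach space can be chosen freely. In \eqref{KV} the nonlinearity has to be autonomous, local in space and of gradient form, so those constructions do not apply. For the sharpness of Osgood's condition in a uniqueness problem, see the recent paper \cite{CK}.

Our proof starts from the transformation of Andrews and Pego \cite{Andrews,Pego}, which writes $\dv u$ as the difference of a solution $q$ of a pointwise ordinary differential equation and a solution $p$ of a heat equation. For this pair we construct a Lipschitz nonlinearity with two properties. First, whatever the bounded input, the output $q$ is positive on about half of every cell of a given grid and negative on about half. Second, if the input already has this property on a much finer grid, then its signs are left unchanged outside a small set. The nonlinearity counts the signs in a cell by means of the heat equation, and overwrites part of the cell only when a running deficit is too large, as in sigma--delta modulation \cite{DD}. We run infinitely many such nonlinearities, on grids that become finer as $t\downarrow0$. The sign of $q$ at a positive time would then be equidistributed at all scales, which is impossible for a measurable function. The logic is that of Yablo's paradox \cite{Yablo}: each stage acts unless an earlier one has, and there is no first stage. Finally, we encode the whole sequence in one stored energy.

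Section \ref{prelim} fixes the notation and introduces the reduced equation. Section \ref{result} contains the hypotheses and the main result, whose proof is reduced to two claims. The nonlinearity of the reduced equation is constructed in Section \ref{construction}, and the two claims are verified in Sections \ref{NE1} and \ref{NE2}.

\section{Preliminaries}\label{prelim}

Let $\T=\R^d/\mathbb{Z}^d$. Functions on $\T$ are identified with periodic functions on $\R^d$. We write $\|\cdot\|_r$ for the norm of $L^r(\T)$ and $\|\cdot\|_\infty$ for the supremum norm. The heat semigroup $e^{t\Delta}$ is convolution on $\R^d$ with $k_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$. The symbol $O_*(a)$ denotes a quantity of absolute value at most $a$. Set
\[
\chi(z)=\min\{\max\{z,0\},1\},\qquad \sat(z)=\chi(z)-\chi(-z).
\]
A sequence is called \emph{negligible} if it is $O(n^{-m})$ for every $m$.

An \emph{$\ell$-cell} is a cube $\ell(i+[0,1)^d)$ with $i\in\mathbb{Z}^d$. Two disjoint Borel sets $\Gamma^+,\Gamma^-$ are \emph{$(\delta,\ell)$-balanced} if
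\[
|\Gamma^\pm\cap Q|\geq(\tfrac12-\delta)|Q|\quad\text{for every $\ell$-cell }Q.
\]

Let $W\in C^1(\R^{d\times d})$ with $|DW(F)|\leq C(1+|F|)$. Let $u_0\in H^1$, $u_1\in L^2$ and $f\in L^1(0,T;L^2)$ be $\R^d$-valued functions on $\T$.

\begin{definition}
A function $u\in L^2(0,T;H^1(\T;\R^d))$ is a weak solution of \eqref{KV} on $(0,T)$ if, for all $\varphi\in C_c^\infty([0,T)\times\T;\R^d)$,
\begin{align*}
&\int_0^T\!\!\int_{\T}\big(u\cdot(\varphi_{tt}+\Delta\varphi_t)+DW(\nabla u):\nabla\varphi-f\cdot\varphi\big)\,dx\,dt\\
&\qquad=\int_{\T}\big(u_1\cdot\varphi(0)-u_0\cdot(\varphi_t+\Delta\varphi)(0)\big)\,dx.
\end{align*}
\end{definition}

Let $S\in L^2((0,T)\times\T;\R^{d\times d})$. Taking Fourier coefficients shows that $v_{tt}-\Delta v_t=\dv S$ with zero initial data has exactly one weak solution, and that
\begin{equation}\label{K}
\nabla v(t)=\cK S(t):=-\Pi\int_0^t\big(1-e^{(t-s)\Delta}\big)S(s)\,ds,\qquad \Pi=\nabla\Delta^{-1}\dv.
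\end{equation}
By the Calder\'on--Zygmund theorem, $\Pi$ is bounded on $L^r(\T)$ for $1<r<\infty$. Hence
\begin{equation}\label{Kbound}
\|\cK S(t)\|_r\leq C_r\int_0^t\|S(s)\|_r\,ds,\qquad 2\leq r<\infty.
\end{equation}
For a scalar function $H$, put
\begin{equation}\label{qp}
q(t)=\int_0^tH(s)\,ds,\qquad p(t)=\int_0^te^{(t-s)\Delta}H(s)\,ds.
\end{equation}
Since $\tr\Pi=\Delta^{-1}\dv\dv$, we have, with $I$ the identity matrix,
\begin{equation}\label{trace}
\tr\cK[\nabla v-(\dv v)I]=0,\qquad \tr\cK[-HI]=q-p.
\end{equation}
This leads to the \emph{reduced equation}
\begin{equation}\label{red}
q_t=H,\qquad p_t-\Delta p=H,\qquad H=G(t,x,q-p).
\end{equation}

\begin{definition}
A \emph{program} of duration $\tau$ and mesh $\ell$ is a function $G:[0,\tau)\times\R^d\times\R\to\R$ with the following property. The interval $[0,\tau)$ is divided into finitely many intervals, and on the product of each of them with each $\ell$-cell, $G(t,x,\cdot)$ equals a fixed member of a finite list of bounded Lipschitz functions. These functions are the \emph{profiles} of $G$, and $\Lip G$ is the largest of their Lipschitz constants.
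\end{definition}

If $G$ is a program and $q(0),p(0)$ are bounded Borel functions on $\R^d$, then Picard iteration gives a unique bounded solution of the integral form of \eqref{red}. It is defined for every $x$, and it is periodic if $G$ and the data are.

\section{Hypotheses and main result}\label{result}

A \emph{modulus} is a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. We consider the following conditions on $W\in C^1(\R^{d\times d})$.
\begin{itemize}
\item[{\bf (H1)}] (Continuity) There is a constant $C$ such that
\[
|DW(F_1)-DW(F_2)|\leq C\omega(|F_1-F_2|)\quad\text{whenever }|F_1-F_2|\leq1.
\]
\item[{\bf (H2)}] (Behaviour at infinity) $W(F)=\frac12|F|^2$ outside a ball.
\end{itemize}
Condition \textbf{(H1)} implies that $DW$ grows at most linearly, and \textbf{(H2)} implies coercivity and \eqref{AB}. Osgood's condition is
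\begin{equation}\label{osgood}
\int_0^1\frac{ds}{\omega(s)}=\infty.
\end{equation}
Its sufficiency follows from Osgood's classical argument, which we include for completeness.

\begin{proposition}\label{wp}
Assume \textbf{(H1)} and \eqref{osgood}. For all $T>0$, $u_0\in H^1$, $u_1\in L^2$ and $f\in L^1(0,T;L^2)$, problem \eqref{KV} has a unique weak solution on $(0,T)$.
\end{proposition}

\begin{proof}
Replacing $\omega(s)$ by $\omega(s)+s$ preserves \eqref{osgood} and makes \textbf{(H1)} valid for all $F_1,F_2$. The solution $u^0$ of \eqref{KV} with $W=0$ belongs to $C([0,T];H^1)$. By \eqref{K}, weak solutions correspond, through $F=\nabla u$, to solutions $F\in C([0,T];L^2)$ of
\[
F=\nabla u^0+\cK[DW(F)].
\]
Mollifications of $DW$ are Lipschitz and converge uniformly to $DW$. Let $F_j$ be the corresponding solutions, obtained by Picard iteration. Concavity gives $\omega(s)\leq\omega(\delta)(1+s/\delta)$ for $\delta>0$, and hence $\|\omega(|F|)\|_2\leq2\omega(\|F\|_2)$. So $e=\|F_i-F_j\|_2$ satisfies
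\[
e(t)\leq\epsilon_{ij}+C\int_0^t\omega(e(s))\,ds,\qquad 0<\epsilon_{ij}\to0.
\]
It follows that $\int_{\epsilon_{ij}}^{e(t)}ds/\omega(s)\leq CT$. By \eqref{osgood}, $(F_j)$ is a Cauchy sequence in $C([0,T];L^2)$, and its limit is a solution. The same estimate gives uniqueness.
\end{proof}

For $d\geq3$, let $e_1,\dots,e_d$ be the standard basis, with indices taken modulo $d$. Define the field of Arnold--Beltrami--Childress type
\begin{equation}\label{V}
V(x)=\frac1{2\pi}\sum_{j=1}^d\big(\sin(2\pi x_j)\,e_{j+1}-\cos(2\pi x_j)\,e_{j+2}\big).
\end{equation}
We can now state our main result.

\begin{theorem}\label{main}
Let $\omega$ be a modulus for which \eqref{osgood} fails.
\begin{enumerate}
\item[(i)] For every $d\geq1$ there exist $W$ satisfying \textbf{(H1)}--\textbf{(H2)} and $f\in C_c^\infty([0,\infty)\times\T;\R^d)$ such that \eqref{KV} with $u_0=u_1=0$ has no weak solution on $(0,T)$ for any $T>0$.
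\item[(ii)] For every $d\geq3$ there exists $W$ satisfying \textbf{(H1)}--\textbf{(H2)} such that \eqref{KV} with $f=0$ and $u_0=u_1=V$ has no weak solution on $(0,T)$ for any $T>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $a_n=100^{-n}$. In Proposition \ref{cascade} we construct $1$-periodic programs $G_n$, $n\geq n_1$, whose durations $\tau_n$ have sum at most $1$. We run them in order of decreasing $n$. That is, we set
\begin{equation}\label{G}
t_n=\sum_{m>n}\tau_m,\qquad I_n=[t_n,t_{n-1}),\qquad G(t,x,z)=G_n(t-t_n,x,z)\ \text{ for }t\in I_n.
\end{equation}
Let $H$ be a bounded Borel function on $(0,T)\times\T$ for some $T>0$, and define $q,p$ by \eqref{qp}. We call $H$ an \emph{approximate solution} if the residual $E=H-G(t,x,q-p)$ is such that
\begin{equation}\label{approx}
a_n^{-1}\|E\|_{L^{d+2}(I_n\times\T)}\quad\text{is negligible}.
\end{equation}
The theorem follows from two claims:
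\begin{itemize}
\item[{\bf (NE1)}] There is no approximate solution.
\item[{\bf (NE2)}] In each of the cases (i) and (ii), one can choose $W$ satisfying \textbf{(H1)}--\textbf{(H2)}, and in case (i) also $f$, so that the existence of a weak solution on some interval $(0,T)$ implies the existence of an approximate solution.
\end{itemize}
These are Propositions \ref{propNE1} and \ref{propNE2}.
\end{proof}

\begin{remark}
Proposition \ref{wp} applies when $\omega(s)=s\log(1/s)$ near $0$, and Theorem \ref{main} applies when $\omega(s)=s\log^{1+\epsilon}(1/s)$ near $0$ with $\epsilon>0$. In the latter case $W\in C^{1,\alpha}_{\rm loc}$ for all $\alpha<1$. In (i), the energy depends only on $|F|$ and $\tr F$. We do not know whether the force can be removed when $d\leq2$.
\end{remark}

\begin{corollary}
Take $W$ and the data from either part of Theorem \ref{main}. Let $W_j$ be standard mollifications of $W$, and let $u_j$ be the solution of \eqref{KV} with energy $W_j$ and the same data. For every $T>0$, no subsequence of $(\nabla u_j)$ converges in measure on $(0,T)\times\T$.
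\end{corollary}

\begin{proof}
By \eqref{Kbound} and Gronwall's inequality, $(u_j)$ is bounded in $L^\infty(0,T;H^1)$. If a subsequence of $(\nabla u_j)$ converged in measure, then along a further subsequence $u_j$ would converge weakly to some $u$, with $DW_j(\nabla u_j)\to DW(\nabla u)$ in $L^1$. This $u$ would be a weak solution.
\end{proof}

We end this section with three estimates for the heat semigroup.

\begin{lemma}\label{heat}
There is $C=C(d)$ such that the following hold.
\begin{enumerate}
\item[(i)] $\|e^{t\Delta}\varphi-e^{s\Delta}\varphi\|_\infty\leq C(t-s)s^{-1}\|\varphi\|_\infty$ for $0<s<t$.
\item[(ii)] If the average of $\varphi$ over every $\ell$-cell is $O_*(m)$, then
\[
\|e^{t\Delta}\varphi\|_\infty\leq m+C\ell t^{-1/2}\|\varphi\|_\infty.
\]
\item[(iii)] $\big\|\int_0^te^{(t-s)\Delta}E(s)\,ds\big\|_\infty\leq C\|E\|_{L^{d+2}((0,t)\times\T)}$ for $t\leq1$.
\end{enumerate}
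\end{lemma}

\begin{proof}
Part (i) follows from $\|\partial_tk_t\|_{L^1(\R^d)}\leq C/t$. For (ii), subtract from $\varphi$ its cell averages, apply the $L^1$ Poincar\'e inequality to the kernel on each cell, and use $\|\nabla k_t\|_{L^1(\R^d)}\leq Ct^{-1/2}$. Part (iii) follows from H\"older's inequality in time and the bound $\|e^{s\Delta}\varphi\|_\infty\leq Cs^{-d/(2d+4)}\|\varphi\|_{d+2}$ for $s\leq1$.
\end{proof}

\section{Programs for the reduced equation}\label{construction}

We need two kinds of programs. The first one amplifies a balanced pattern of signs.

\begin{lemma}\label{amp}
Let $G(t,x,z)=B\tau^{-1}\sat(z/b)$ on $[0,\tau)$, where $B,b>0$. Suppose that $\Gamma^\pm$ are $(\delta,\ell)$-balanced and that $\pm(q(0)-e^{t\Delta}p(0))\geq b$ on $\Gamma^\pm$ for $0\leq t\leq\tau$. Then $q(\tau)=q(0)\pm B$ on $\Gamma^\pm$, and
\[
\|p(\tau)\|_\infty\leq\|p(0)\|_\infty+B(2\delta+C_0\ell\tau^{-1/2}),\qquad C_0=C_0(d).
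\]
\end{lemma}

\begin{proof}
Since $|H|\leq B/\tau$, we have $|p(t)-e^{t\Delta}p(0)|\leq Bt/\tau$. So for $x\in\Gamma^\pm$ the function $q(0,x)\pm Bt/\tau$ solves the ordinary differential equation for $q(\cdot,x)$. By uniqueness, $H=\pm B/\tau$ on $\Gamma^\pm$. The average of $H$ over each $\ell$-cell is therefore $O_*(2\delta B/\tau)$, and Lemma \ref{heat}(ii) gives the bound on $p$.
\end{proof}

The second program creates a balanced pattern, but preserves a finer one if it is already present.

\begin{proposition}\label{repair}
Let $N\geq500$ be an integer, $\theta=1/(2N+1)$ and $\nu=3^{-d/2}\theta/32$. There exist $\lambda>0$, $M\in\mathbb{N}$, a $\lambda$-periodic set $\cN$ occupying the fraction $\theta$ of each $\lambda$-cell, and a program of some duration $\tau$, with mesh $\theta\lambda$ and period $M\lambda$ in each coordinate, such that the following hold whenever $\|q(0)\|_\infty\leq2$ and $\|p(0)\|_\infty\leq2$.
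\begin{enumerate}
\item[(a)] $\|p(\tau)\|_\infty\leq10$, and the sets $\{\pm q(\tau)\geq90\}$ are $(3\theta,\lambda)$-balanced.
\item[(b)] If $\|p(0)\|_\infty\leq\frac14$ and $\Gamma^\pm\subset\{\pm q(0)\geq\frac34\}$ are $(\nu,\theta\lambda)$-balanced, then $\pm q(\tau)\geq90$ on $\Gamma^\pm\setminus\cN$.
\end{enumerate}
\end{proposition}

\begin{proof}
We proceed in four steps.

(\emph{Step 1})~~We define the program. Fix $\lambda\in(0,1)$ with $d\lambda^2\leq\nu$ and $C_0\lambda\leq1/100$, and put
\[
\mu=\frac{\theta}{100},\quad \kappa=\lambda^dk_3(0),\quad \gamma=\frac{\mu\kappa\theta}{8},\quad \epsilon=\frac{\gamma}{40},\quad \Lambda=10^5,\quad \Lambda'=\frac{6\Lambda}{\kappa\theta}.
\]
Choose $M$ so large that
\begin{equation}\label{M}
(\Lambda'+5)M^{-d}\leq\frac\epsilon2,\qquad \Lambda'\int_0^5\!\!\int_{|x|\geq(M-1)\lambda}k_t(x)\,dx\,dt\leq\frac\gamma4.
\end{equation}
Give the $\lambda$-cell $\lambda(i+[0,1)^d)$ the \emph{colour} $i\bmod M$. By \eqref{M} and Lemma \ref{heat}(ii) with $\ell=M\lambda$, we can fix $T_2$ with the following property: a source bounded by $(\Lambda'+5)/T_2$, acting for a time $T_2$ on the cells of one colour, contributes at most $\epsilon$ to $|p|$ at all times.

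Cut each $\lambda$-cell, in the $x_1$ direction, into $2N+1$ equal slabs
\[
S_0,\ S_1^+,\ S_1^-,\ \dots,\ S_N^+,\ S_N^-.
\]
We call $S_0$ the \emph{register} of the cell, and we let $\cN$ be the union of all registers. Put $K_j=\bigcup_{1\leq i\leq j}(S_i^+\cup S_i^-)$ and $K_0=\emptyset$.

A \emph{pause} is a time interval on which $G=0$. The next two operations act on the cells of one colour, called \emph{active}, and $G=0$ wherever it is not specified.
\begin{itemize}
\item A \emph{reset} consists of a pause of length $T_1$, followed by a time $T_2$ during which $G=-(\Lambda'+5)T_2^{-1}\sat(z/\epsilon)$ on the active registers.
\item The \emph{test} $(j,\sigma)$, where $1\leq j\leq N$ and $\sigma=\pm$, has duration $5$. With time counted from its start, in each active cell,
\[
G=\begin{cases}
\mu\big(\chi(8\sigma z-2)-\frac12\big), & t\in[0,1),\ x\in K_{j-1}\quad\text{(reading)},\\
\Lambda'\chi(z/\gamma-1), & t\in[2,3),\ x\in S_0\quad\text{(triggering)},\\
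\pm5\chi(-z/\Lambda-1), & t\in[4,5),\ x\in S_j^\pm\quad\text{(writing)}.
\end{cases}
\]
\end{itemize}
A shortage of the sign $\sigma$ in $K_{j-1}$ slightly lowers $p$. The register reacts by raising $p$ strongly, and this switches on the writing.

The program begins with a pause of length $T_0$. Its \emph{main part} then runs, for each colour in turn, the sequence
\[
\text{reset},\ (1,+),\ \text{reset},\ (1,-),\ \text{reset},\ (2,+),\ \dots,\ (N,-),\ \text{reset}.
\]
The program ends with $G=100\sat(16z)$ on all of $\R^d$ for one unit of time. The length $T_1$ differs from one reset to the next. It is chosen in Step 3, independently of $T_0$ and of the data, and $T_0$ is chosen last.

From now on we count time from the end of the initial pause. Let $c$ be the value of $p$ at that moment, and put $y=q-c$ and $P=p-c$. Then $z:=q-p=y-P$, $|c|\leq2$ and $|y(0)|\leq4$. Moreover,
\begin{equation}\label{yP}
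y(t)=y(0)+\int_0^tH\,ds,\qquad P(t)=(e^{t\Delta}c-c)+\int_0^te^{(t-s)\Delta}H\,ds.
\end{equation}
By Lemma \ref{heat}(i), we can take $T_0$ so large that $|e^{t\Delta}c-c|\leq\epsilon$ until five units of time after the end of the main part.

At a point outside the registers, all the readings together change $y$ by at most $N\mu\leq1/200$. Writing on $S_j^\pm$ occurs only in the two tests with index $j$, and each of them increases $\pm y$ on $S_j^\pm$ by an amount in $[0,5]$. Hence $|y|\leq15$ outside the registers throughout the main part.

Let $P^{[t_0]}$ be given by \eqref{yP} with $H$ set to zero after time $t_0$. We say that the solution is \emph{ready} at $t_0$ if, for $t_0\leq t\leq t_0+5$,
\begin{equation}\label{ready}
\|P^{[t_0]}(t)\|_\infty\leq\frac1{25},\qquad |y(t_0)-P^{[t_0]}(t)|\leq\frac\gamma4\ \text{ on the active registers}.
\end{equation}

(\emph{Step 2})~~Consider a test $(j,\sigma)$ at whose start the solution is ready, and an active cell $Q$. In this step only, time is counted from the start of the test. Put
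\[
m(t)=\lambda^{-d}\int_{K_{j-1}}\Big(\frac12-\chi(8\sigma z(t,x)-2)\Big)dx,\qquad 0\leq t\leq1.
\]
We prove the following statements.
\begin{enumerate}
\item[(T1)] If $m\geq\theta$ on $[0,1]$, the writing changes $y$ by exactly $\pm5$ on $S_j^\pm$.
\item[(T2)] If $m\leq\nu$ on $[0,1]$, the writing does not change $y$ in $Q$.
\item[(T3)] In all cases, the writing changes the average of $y$ over $Q$ by at most $5\theta(2\nu+42/\Lambda)$.
\end{enumerate}

Let $P_1,P_2,P_3$ be the contributions to $P$ of the reading, triggering and writing in $Q$. By \eqref{M}, the other active cells contribute at most $\gamma/4$. Thus on $Q$,
\[
P=P^{[0]}+P_1+P_2+P_3+O_*(\gamma/4),\qquad |P_1|\leq\mu/2,\quad P_2\geq0,\quad |P_3|\leq5.
\]
In particular,
\begin{equation}\label{readerr}
|P|\leq1/20\quad\text{on $Q$ during the reading}.
\end{equation}
Since $d\lambda^2\leq\nu$,
\begin{equation}\label{flat}
(1-\nu)k_t(0)\leq k_t(x-x')\leq k_t(0)\qquad\text{for }x,x'\in Q,\ 1\leq t\leq3.
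\end{equation}
Therefore, for $x\in S_0$ and $2\leq t\leq3$,
\[
-P_1(t,x)=\mu\lambda^d\int_0^1k_{t-s}(0)\big(m(s)+O_*(\nu)\big)\,ds.
\]
In case (T1) this is at least $\mu\kappa\theta/2=4\gamma$. In case (T2) it is at most $2\nu\mu\,3^{d/2}\kappa=\gamma/2$.

By \eqref{ready}, on $[2,3)\times S_0$ we have $H=\Lambda'\chi(z/\gamma-1)$ with
\[
z=\big(-P_1+O_*(\gamma/2)\big)+\int_2^tH\,ds-\int_2^te^{(t-s)\Delta}(1_{S_0}H)\,ds.
\]
Regard the first bracket as a given function. This is then a Volterra equation for $H$ on $[2,3)\times S_0$ with a Lipschitz nonlinearity, so it has only one bounded solution. In case (T1), $H\equiv\Lambda'$ is a solution, because the difference of the two integrals is then nonnegative and so $z\geq2\gamma$. In case (T2), $H\equiv0$ is a solution, because then $z\leq\gamma$. Consequently, on $[4,5]\times Q$, we have $P_2\geq\Lambda'\theta\kappa/2=3\Lambda$ in case (T1) and $P_2=0$ in case (T2).

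During the writing, $-z=P_2+O_*(21)$ on $S_j^+\cup S_j^-$. This proves (T1) and (T2).

For (T3), note that the source of $P_2$ is nonnegative. By \eqref{flat}, $P_2(t,x)\geq(1-\nu)P_2(t,x')$ for $x,x'\in Q$ and $4\leq t\leq5$. So at each such time the oscillation of $\chi(P_2/\Lambda-1)$ over $Q$ is at most $2\nu$, and that of $\chi(-z/\Lambda-1)$ over $S_j^+\cup S_j^-$ is at most $2\nu+42/\Lambda$. The two slabs have the same volume $\theta|Q|$ and are forced in opposite directions. This gives (T3).

(\emph{Step 3})~~We choose the lengths $T_1$ inductively, so that the solution is ready at the end of every reset. Consider a reset starting at time $t_0$, and assume that the solution was ready at the end of all earlier resets. Then $|y(t_0)|\leq4$ on the inactive registers and $|y(t_0)|\leq\Lambda'+4$ on the active ones. By (T3), the average of $y(t_0)-y(0)$ over any $M\lambda$-cell has absolute value at most
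\[
\frac1{200}+5\Big(2\nu+\frac{42}\Lambda\Big)+8\theta+\Lambda'M^{-d}\leq\frac1{50}.
\]
Put $t_1=t_0+T_1$, $t_2=t_1+T_2$ and $c_1=e^{t_1\Delta}(y(t_0)-y(0))$. By parts (ii) and (i) of Lemma \ref{heat}, for large $T_1$ we have $\|c_1\|_\infty\leq\frac1{50}+\epsilon$ and
\[
\int_0^{t_0}e^{(t-s)\Delta}H\,ds=c_1+O_*(\epsilon)\qquad\text{for }t_1\leq t\leq t_2+5.
\]
The required size of $T_1$ depends only on $t_0$ and on the constants of Step 1 other than $T_0$. By the choice of $T_2$ and $T_0$, it follows that
\[
P^{[t_2]}(t)=c_1+O_*(3\epsilon)\qquad\text{for }t_1\leq t\leq t_2+5.
\]
Hence, on an active register and during $[t_1,t_2]$, the value $y$ moves towards $c_1$ with speed $(\Lambda'+5)/T_2$ whenever $|y-c_1|\geq4\epsilon$. The initial distance is at most $\Lambda'+5$, so $|y(t_2)-c_1|\leq4\epsilon$. Since $7\epsilon\leq\gamma/4$, the solution is ready at $t_2$.

(\emph{Step 4})~~Let $y^*$ be the value of $y$ at the end of the main part, and let $Y^\pm=\{\pm y^*\geq\frac18\}$. In a fixed $\lambda$-cell, define the deficits
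\[
D_j^\pm=j\theta-\lambda^{-d}|Y^\pm\cap K_j|,\qquad 0\leq j\leq N.
\]
From the start of the test $(j,\sigma)$ onwards, there is no writing on $K_{j-1}$. By \eqref{readerr}, during the reading of this test, $z=y^*+O_*(\frac1{200}+\frac1{20})$ on $K_{j-1}$. Thus $\sigma z<\frac14$ on $K_{j-1}\setminus Y^\sigma$, and so $m\geq D_{j-1}^\sigma$.

If $D_{j-1}^\sigma\geq\theta$ for some $\sigma$, then (T1) gives $\pm y^*\geq-4+5-\frac1{200}$ on $S_j^\pm$. In this case $D_j^\pm=D_{j-1}^\pm$. Otherwise $D_j^\pm\leq D_{j-1}^\pm+\theta<2\theta$. By induction, $D_N^\pm\leq2\theta$. Since $(N-2)\theta\geq\frac12-3\theta$, the sets $Y^\pm$ are $(3\theta,\lambda)$-balanced.

The solution is ready at the end of the main part, and $\frac18-\frac1{25}>\frac1{16}$. So Lemma \ref{amp} applies to the last unit of time, with the sets $Y^\pm$. At the end of the program we obtain
\[
\pm q\geq98\ \text{ on }Y^\pm,\qquad \|p\|_\infty\leq2+\tfrac1{25}+100(6\theta+C_0\lambda)\leq10.
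\]
This proves (a).

Under the assumptions of (b), $|c|\leq\frac14$, and hence $\pm y(0)\geq\frac12$ on $\Gamma^\pm$. Suppose that no writing has changed $y$ in a given cell before the test $(j,\sigma)$. During its reading,
\[
\sigma z\geq\tfrac12-\tfrac1{200}-\tfrac1{20}>\tfrac38\quad\text{on }\Gamma^\sigma\cap K_{j-1}.
\]
As $K_{j-1}$ is a union of $\theta\lambda$-cells, this gives $m\leq\nu$, and (T2) applies. By induction, writing never changes $y$. Therefore $\Gamma^\pm\setminus\cN\subset Y^\pm$, which proves (b).
\end{proof}

We now rescale these programs. Assume that \eqref{osgood} fails, and recall that $a_n=100^{-n}$. The sequence $L_n=\omega(a_n)/a_n$ is nondecreasing. Also $\sum1/L_n<\infty$, since $\int_{a_{n+1}}^{a_n}ds/\omega(s)\geq0.99/L_n$. By dominated convergence, there are $m_j\uparrow\infty$ with $\sum_n\min\{1/L_n,1/L_{m_j}\}\leq2^{-j}$. Define $R_n$ by
\[
\frac1{R_n}=\frac1{n^2}+\sum_{j\geq1}\min\Big\{\frac1{L_n},\frac1{L_{m_j}}\Big\}.
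\]
Then $R_n$ increases to $\infty$, and
\begin{equation}\label{R}
\sum_n\frac1{R_n}<\infty,\qquad R_n\leq n^2,\qquad R_n=o(b_n),\quad\text{where }b_n=\min\{L_n,n^3\}.
\end{equation}

Choose integers $N_k\geq500$, $k\geq1$, for which the corresponding numbers $\theta_k,\nu_k$ satisfy $3\theta_{k+1}\leq\nu_k$. In particular $\sum\theta_k<\frac12$. Let $G^{(k)}$, $\lambda_k$, $M_k$ and $\cN^{(k)}$ be given by Proposition \ref{repair}. For a sequence $n_1<n_2<\cdots$, let $1/\ell_k$ be the least multiple of the integer $2M_k/(\theta_{k-1}\ell_{k-1})$ such that
\begin{equation}\label{ell}
\ell_k\sqrt{R_{n_k}}\leq1/k,
\end{equation}
where $\theta_0\ell_0:=1$. Then every $\theta_k\ell_k$-cell is a union of $\ell_{k+1}$-cells. Put $\rho_k=\lambda_k/\ell_k$ and $\cN_k=\rho_k^{-1}\cN^{(k)}$. For $n\geq n_1$, define
\begin{equation}\label{Gn}
G_n(t,x,z)=\begin{cases}
a_n\rho_k^2\,G^{(k)}(\rho_k^2t,\rho_kx,z/a_n), & n=n_k,\\
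99a_nR_n\sat(4z/a_n), & n\notin\{n_1,n_2,\dots\}.
\end{cases}
\end{equation}
The duration $\tau_n$ is $\rho_k^{-2}$ times that of $G^{(k)}$ in the first case, and $1/R_n$ in the second. By parabolic scaling, Proposition \ref{repair} holds for $G_{n_k}$ with $\ell_k,\cN_k$ in place of $\lambda,\cN$, and with all bounds on $q$ and $p$ multiplied by $a_{n_k}$.

\begin{proposition}\label{cascade}
The sequence $(n_k)$ can be chosen, with $n_1\geq100$, so that $\sum\tau_n\leq1$ and the following hold for all $n\geq n_1$.
\begin{enumerate}
\item[(G1)] $|G_n|\leq a_nb_n$, $\Lip G_n\leq b_n$, and $\exp(2\tau_n\Lip G_n)\leq n$.
\item[(G2)] $G_n$ has period $\frac12$ in each coordinate, mesh at least $n^{-2}$, and at most $n$ time intervals. The numbers $J_m$ of profiles of $G_m$ satisfy $\prod_{m=n_1}^nJ_m\leq n$.
\item[(G3)] If $n=n_k$ for some $k$, then $\sum_{m>n}\tau_m\sup|G_m|\leq\frac32a_n$.
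\end{enumerate}
\end{proposition}

\begin{proof}
The programs in the second line of \eqref{Gn} have one profile and satisfy $\tau_n\Lip G_n=396$. By \eqref{R}, if $n_1$ is large, they satisfy (G1) and their durations have sum at most $\frac12$.

Suppose that $n_1,\dots,n_{k-1}$ are fixed, and let $n_k\to\infty$. Then $\ell_k\to0$ and $\ell_k^{-2}\leq C_kR_{n_k}$, with $C_k$ independent of $n_k$. The number of profiles, the number of time intervals and the product $\tau_{n_k}\Lip G_{n_k}$ do not depend on $n_k$. The period $M_k\ell_k$ divides $\frac12$. By \eqref{R}, for large $n_k$ we therefore have (G1), (G2) and $\tau_{n_k}\leq2^{-k-1}$. For $k\geq2$ we also require $n_k^3a_{n_k}\leq2^{-k}a_{n_{k-1}}$. Since $\sum_{m>n}99a_m=a_n$, this gives (G3).
\end{proof}

\section{The verification of \textbf{(NE1)}}\label{NE1}

Let $G$ be defined by \eqref{G}, with the programs of Proposition \ref{cascade}.

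\begin{proposition}\label{propNE1}
There is no bounded Borel function $H$ on $(0,T)\times\T$, for any $T>0$, that satisfies \eqref{approx}.
\end{proposition}

\begin{proof}
Suppose that $H$ is such a function. By \eqref{approx}, the sequence $a_n^{-1}\|E\|_{L^{d+2}((0,t_{n-1})\times\T)}$ is negligible too. Put
\[
Z_n=\bigcup_{m\geq n}\Big\{x\in\T:\int_0^{t_{m-1}}|E(t,x)|\,dt>\frac{a_m}{m^2}\Big\}.
\]
Then $Z_n\subset Z_{n-1}$, and $|Z_n|$ is negligible by Chebyshev's inequality. By Lemma \ref{heat}(iii), we can fix $k_0\geq100C_0$ such that, for all $n\geq n_{k_0}$, we have $t_{n-1}<T$, $|Z_n|<\frac12$ and
\begin{equation}\label{err}
\int_0^te^{(t-s)\Delta}\big(|E(s)|+2n^3a_n1_{Z_n}\big)\,ds\leq\frac{a_n}{n^2}\qquad\text{for }t\leq t_{n-1}.
\end{equation}
We consider only such $n$. By (G3),
\begin{equation}\label{apriori}
\|p(t_n)\|_\infty\leq2a_n\quad\text{and}\quad|q(t_n)|\leq2a_n\ \text{ outside }Z_n,\qquad\text{if }n=n_k.
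\end{equation}

We first compare $(q,p)$ with exact solutions. Let $(\bar q,\bar p)$ solve \eqref{red} on $I_n$ with $\bar p(t_n)=p(t_n)$, and with $\bar q(t_n)=q(t_n)$ outside $Z_n$. On $Z_n$, the value $\bar q(t_n)$ may be any bounded Borel function. Put
\[
e(t)=\sup_{x\notin Z_n}|q-\bar q|(t,x)+\|p(t)-\bar p(t)\|_\infty.
\]
The difference of the two sources is at most $|E|+(\Lip G_n)e$ outside $Z_n$, and at most $|E|+2n^3a_n$ on $Z_n$. By \eqref{err} and the definition of $Z_n$,
\[
e(t)\leq\frac{2a_n}{n^2}+2\Lip G_n\int_{t_n}^te(s)\,ds.
\]
Gronwall's inequality and (G1) give $e(t_{n-1})\leq a_n$.

For a pair $\Gamma=(\Gamma^+,\Gamma^-)$, let $\mathsf{P}_n(\Gamma)$ be the statement
\[
\|p(t_n)\|_\infty\leq\tfrac14a_n\quad\text{and}\quad\pm q(t_n)\geq\tfrac34a_n\ \text{ on }\Gamma^\pm\setminus Z_n.
\]
Since $a_{n-1}=100a_n$, the comparison shows that $\mathsf{P}_{n-1}(\Gamma)$ holds as soon as, for some choice of $\bar q(t_n)$ on $Z_n$,
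\begin{equation}\label{target}
\|\bar p(t_{n-1})\|_\infty\leq10a_n\quad\text{and}\quad\pm\bar q(t_{n-1})\geq90a_n\ \text{ on }\Gamma^\pm.
\end{equation}

Fix $m>k_0$. Apply Proposition \ref{repair}(a) on $I_{n_m}$, using \eqref{apriori} and taking $\bar q(t_{n_m})=0$ on $Z_{n_m}$. We obtain a $(3\theta_m,\ell_m)$-balanced pair $\Gamma_m$ for which $\mathsf{P}_{n_m-1}(\Gamma_m)$ holds. For $k_0<k\leq m$, put
\[
\Gamma_{m,k}^\pm=\Gamma_m^\pm\setminus\bigcup_{j=k}^{m-1}\cN_j.
\]
Since $3\theta_{k+1}+\theta_k\leq3\theta_k$, the pair $\Gamma_{m,k}$ is $(3\theta_k,\ell_k)$-balanced. We claim that
\begin{equation}\label{induction}
\mathsf{P}_n(\Gamma_{m,k})\ \text{ holds for }\ n_{k-1}\leq n<n_k,\quad k_0<k\leq m.
\end{equation}
We use downward induction on $n$. At each step, we choose $\bar q(t_n)=\pm a_n$ on the parts of $Z_n$ covered by the current pair, and $\bar q(t_n)=0$ on the rest of $Z_n$.

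Suppose that $n_{k-1}<n<n_k$ and that $\mathsf{P}_n(\Gamma_{m,k})$ holds. Lemma \ref{amp} applies with $B=99a_n$, $b=a_n/4$ and $\tau=1/R_n$. It gives $\pm\bar q(t_{n-1})\geq99a_n$ on $\Gamma_{m,k}^\pm$. By \eqref{ell} and $R_n\leq R_{n_k}$, it also gives
\[
\|\bar p(t_{n-1})\|_\infty\leq\tfrac14a_n+99a_n(6\theta_k+C_0/k)\leq10a_n.
\]
So \eqref{target} holds for $\Gamma_{m,k}$.

Suppose next that $n=n_k$ with $k_0<k<m$, and that $\mathsf{P}_n(\Gamma_{m,k+1})$ holds. The pair $\Gamma_{m,k+1}$ is $(\nu_k,\theta_k\ell_k)$-balanced. By \eqref{apriori} and Proposition \ref{repair}(a) and (b), \eqref{target} holds for $\Gamma_{m,k}$. This proves \eqref{induction}.

Finally, take $n=n_{k_0}$ and $Z=Z_n\cup\bigcup_k\cN_k$, so that $|Z|<1$. The sets
\[
X^+=\{q(t_n)>0\}\setminus Z,\qquad X^-=\{q(t_n)\leq0\}\setminus Z
\]
do not depend on $m$. By \eqref{induction}, $X^+\cap\Gamma_m^-=X^-\cap\Gamma_m^+=\emptyset$ for every $m>k_0$. On the other hand, the averages of $1_{\Gamma_m^\pm}$ over the $\ell_m$-cells are $\frac12+O_*(3\theta_m)$. Thus $1_{\Gamma_m^\pm}\to\frac12$ weakly in $L^2(\T)$ as $m\to\infty$. It follows that $|X^+|=|X^-|=0$, which contradicts $|Z|<1$.
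\end{proof}

\section{The verification of \textbf{(NE2)}}\label{NE2}

It remains to realize $G$, up to an error allowed by \eqref{approx}, by a stored energy that depends on neither $t$ nor $x$.

\begin{proposition}\label{propNE2}
In each of the cases (i) and (ii) of Theorem \ref{main}, there exists $W$ satisfying \textbf{(H1)}--\textbf{(H2)}, together with $f\in C_c^\infty([0,\infty)\times\T;\R^d)$ in case (i), such that every weak solution of \eqref{KV} with the stated data gives a bounded Borel function $H$ satisfying \eqref{approx}.
\end{proposition}

\begin{proof}
(\emph{Step 1})~~We place all the profiles in disjoint windows of a single function $h$. Let $g_{n,1},\dots,g_{n,J_n}$ be the profiles of $G_n$. Put $w_{n_1-1}=1$ and $w_n=w_{n-1}/(32J_n)$. By (G2),
\[
32^{-n}/n\leq w_n\leq32^{n_1-1-n}.
\]
In particular, $n^3a_n/w_n$ is negligible and at most $1$. Define
\[
h_n(z)=\sum_{j=1}^{J_n}\sum_{\sigma=\pm1}g_{n,j}(z-4\sigma jw_n)\,\chi\Big(2-\frac{|z-4\sigma jw_n|}{w_n}\Big),\qquad h=\sum_{n\geq n_1}h_n.
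\]
At each point at most one term is nonzero, and $h_n$ is supported in $\{2w_n\leq|z|\leq w_{n-1}/4\}$. Hence
\begin{equation}\label{window}
h(\pm4jw_n+z)=g_{n,j}(z)\qquad\text{for }|z|\leq w_n.
\end{equation}
By (G1), $|h_n|\leq\omega(a_n)$ and $h_n$ is $2L_n$-Lipschitz. Since $\omega$ is concave,
\[
|h_n(z)-h_n(z')|\leq2\min\{L_n|z-z'|,\omega(a_n)\}\leq2\omega(|z-z'|).
\]
So $h$ has compact support and modulus of continuity $4\omega$. Moreover, $|h(z)|\leq|z|$ for all $z$, and $|h(z)|\leq n^3a_n$ for $|z|\leq2w_{n-1}$. Therefore
\begin{equation}\label{hbound}
|h(z_0+z)|\leq n^3a_n+2|z|\qquad\text{if }|z_0|\leq w_{n-1}.
\end{equation}

Next we construct a smooth function $A$ that selects the right window. For $t\in I_n$ and $G(t,x,\cdot)=g_{n,j}$, put $A_n^0(t,x)=4jw_n$ if $x_1\in[0,\frac12)$, and $A_n^0(t,x)=-4jw_n$ if $x_1\in[\frac12,1)$. Since $G$ has period $\frac12$, this function has zero mean in $x$. Let $\varepsilon_n=e^{-\sqrt n}$. Let $A_n$ be the space-time mollification at scale $\varepsilon_n$ of $A_n^01_{[t_n+\varepsilon_n,\,t_{n-1}-\varepsilon_n]}(t)$, and let $A=\sum_nA_n$.

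For each $m$, the norms $\|A_n\|_{C^m}\leq C_mw_{n-1}\varepsilon_n^{-m}$ are negligible. So $A\in C_c^\infty(\R\times\T)$. It has zero mean in $x$ and vanishes for $t\leq0$, and
\begin{equation}\label{A}
\sup_{t\leq t_{n-1}}|A|\leq w_{n-1},\qquad \sup_{t\leq t_{n-1}}|\nabla_{t,x}A|\ \text{ is negligible}.
\end{equation}
By (G2), $A=A_n^0$ on $I_n\times\T$ outside a set of measure at most $Cn^2\varepsilon_n$.

(\emph{Step 2})~~We find $T_*>0$, a smooth motion $U$ with the prescribed initial data, and $\alpha\in C_c^\infty(\R^{d\times d})$ such that, on $[0,T_*]\times\T$,
\begin{gather}
U_{tt}-\Delta U_t=\dv\big(\nabla U-(\dv U)I\big)+f,\label{U1}\\
\dv U+\alpha(\nabla U)=A,\qquad |D\alpha(\nabla U)|\leq C|\nabla_{t,x}A|.\label{U2}
\end{gather}

In case (i), take $T_*=1$, $U=\nabla\Delta^{-1}A$, $\alpha=0$ and $f=U_{tt}-\Delta U_t$. Equation \eqref{U1} holds because $U$ is a gradient.

In case (ii), take $U=\varrho(t)V(x)$, where
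\[
\varrho''+4\pi^2(\varrho'+\varrho)=0,\qquad \varrho(0)=\varrho'(0)=1.
\]
Since $\dv V=0$ and $\Delta V=-4\pi^2V$, equation \eqref{U1} holds with $f=0$. Choose $T_*$ such that $\varrho,\varrho'>0$ on $[-2T_*,2T_*]$. By \eqref{V}, the matrix $F=\nabla U(t,x)$ satisfies
\[
(F_{j+1,j},F_{j+2,j})=\varrho(t)(\cos2\pi x_j,\sin2\pi x_j),\qquad j=1,\dots,d.
\]
Polar coordinates therefore give a smooth map $\Theta$, defined near the compact set $\nabla U([0,T_*]\times\T)$ and with values in $\R\times\T$, such that $\Theta(\nabla U(t,x))=(t,x)$. Let $\alpha\in C_c^\infty$ agree with $A\circ\Theta$ near that set. Then \eqref{U2} holds.

In both cases, let $\eta\in C_c^\infty([0,\infty))$ be equal to $1$ on $[0,2+\sup|\nabla U|]$, where the supremum is taken over $[0,T_*]\times\T$. Define
\begin{equation}\label{W}
W(F)=\frac12|F|^2-\eta(|F|)\Big(\frac12(\tr F)^2+\int_0^{\tr F+\alpha(F)}h(z)\,dz\Big).
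\end{equation}
This function satisfies \textbf{(H2)}. It satisfies \textbf{(H1)} because $h$ has modulus $4\omega$, while $\omega(Cs)\leq C\omega(s)$ for $C\geq1$ and $s\leq\omega(s)/\omega(1)$ for $s\leq1$.

(\emph{Step 3})~~Let $u$ be a weak solution on $(0,T)$. We may assume that $T\leq T_*$, and we consider only those $n$ with $t_{n-1}<T$. Taking Borel representatives, put
\[
v=u-U,\qquad \zeta=\dv u+\alpha(\nabla u),\qquad H=h(\zeta).
\]
Then $H$ is bounded. By \eqref{W},
\[
DW(\nabla u)=\nabla u-(\dv u)I-HI+\Xi,
\]
where
\begin{equation}\label{Xi}
|\Xi|\leq|H|\,|D\alpha(\nabla u)|+C|\nabla v|1_{\{|\nabla v|\geq1\}}.
\end{equation}
Subtracting \eqref{U1} and using \eqref{K}, we obtain
\begin{equation}\label{v}
\nabla v=\cK S,\qquad S=\nabla v-(\dv v)I-HI+\Xi.
\end{equation}
By \eqref{U2}, $|\zeta-A|\leq C|\nabla v|$. So \eqref{hbound}, \eqref{A} and \eqref{Xi} give
\[
|H|+|S|\leq C(n^3a_n+|\nabla v|)\qquad\text{for }t\leq t_{n-1},
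\]
with $C$ independent of $n$. On this time interval we can therefore write $S=S'+\mathsf{M}\nabla v$, where $|S'|\leq Cn^3a_n$ and $\mathsf{M}(t,x)$ is a measurable field of linear maps of norm at most $C$. Iterating \eqref{v} in $L^2$ yields
\[
\nabla v=\sum_{i\geq0}(\cK\mathsf{M})^i\cK S'.
\]
By \eqref{Kbound}, the $i$th term has $L^r(\T)$ norm at most $n^3a_n(C_rt)^{i+1}/(i+1)!$. Hence
\begin{equation}\label{Lr}
\|\nabla v(t)\|_r+\|H(t)\|_r\leq C_rn^3a_n\qquad\text{for a.e. }t\leq t_{n-1},\quad 2\leq r<\infty.
\end{equation}

Define $q,p$ by \eqref{qp}. Taking the trace in \eqref{v} and using \eqref{trace} and \eqref{U2}, we find
\[
\zeta=A+q-p+\beta,\qquad \beta=\tr\cK\Xi+\alpha(\nabla u)-\alpha(\nabla U).
\]
By \eqref{Xi}, \eqref{U2} and Taylor's formula,
\[
|\Xi|+|\alpha(\nabla u)-\alpha(\nabla U)|\leq C\big(|H|+|\nabla v|\big)\big(|\nabla_{t,x}A|+|\nabla v|\big).
\]
Let $r=d+2$. It follows from \eqref{A}, \eqref{Lr} and \eqref{Kbound} that $a_n^{-1}\|\beta\|_{L^r(I_n\times\T)}$ is negligible.

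Let $\Omega_n\subset I_n\times\T$ be the set where $A\neq A_n^0$ or $|\zeta-A|>w_n$. Its measure is negligible, by Step 1, \eqref{Lr} and Chebyshev's inequality. On $(I_n\times\T)\setminus\Omega_n$, identity \eqref{window} gives $H=G(t,x,q-p+\beta)$, so $|E|\leq n^3|\beta|$ by (G1). On $\Omega_n$ we have $|E|\leq|H|+n^3a_n$. By H\"older's inequality and \eqref{Lr},
\[
\|E\|_{L^r(I_n\times\T)}\leq n^3\|\beta\|_{L^r(I_n\times\T)}+Cn^3a_n|\Omega_n|^{1/(2r)}.
\]
This proves \eqref{approx}, and completes the proofs of Proposition \ref{propNE2} and Theorem \ref{main}.
\end{proof}

\end{document}
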